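\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exampleplain}[theorem]{Example}
\newtheorem{remarkplain}[theorem]{Remark}
\newenvironment{example}{\begin{exampleplain}}{\hfill$\Diamond$\end{exampleplain}}
\newenvironment{remark}{\begin{remarkplain}}{\hfill$\Diamond$\end{remarkplain}}

\newcommand\define[1]{\emph{#1}}
\newcommand\QCoh{\textsc{Qcoh}}
\DeclareMathOperator\Spec{Spec}
\newcommand\GL{\mathrm{GL}}
\newcommand\red{\mathrm{red}}
\newcommand\bA{\mathbb A}
\newcommand\bG{\mathbb G}
\newcommand\bK{\mathbb K}
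\newcommand\bN{\mathbb N}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cJ{\mathcal J}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}

\title[Dualizability and geometric reductivity]{Dualizability and geometric reductivity\\ in categorified linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which algebraic stacks $X$ have a dualizable abelian category of quasi-coherent sheaves. For $X$ quasi-compact and quasi-separated with affine stabilizers, this happens if and only if $X$ has affine diagonal and, for some fixed $d$, the $d$th powers of global sections lift along all surjections of quasi-coherent algebras. Over a field, the condition says that $X$ has affine diagonal, an affine adequate moduli space, and virtually linearly reductive stabilizers at closed points. Along the way we prove that for these categories the conjecture of Brandenburg, Chirvasitu and Johnson-Freyd, that dualizable categories are generated by compact projectives, holds \'etale-locally on the moduli space. Finally we extend the classification to locally noetherian stacks that are not quasi-compact.
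\end{abstract}

\maketitle

\section{Introduction}

Let $\bK$ be a commutative ring. Locally presentable $\bK$-linear categories and cocontinuous linear functors form a closed symmetric monoidal bicategory, with tensor product $\boxtimes$ and with the category of $\bK$-modules as its unit. Write $\cC^*$ for the category of cocontinuous linear functors from $\cC$ to $\bK$-modules. One calls $\cC$ \define{dualizable} if the natural functor from $\cC\boxtimes\cC^*$ to the cocontinuous linear endofunctors of $\cC$ is an equivalence.

Brandenburg, Chirvasitu and Johnson-Freyd \cite{BCJF} studied this finiteness condition for the abelian category $\QCoh(X)$ of quasi-coherent sheaves on a stack over a field. They showed that it fails for schemes containing a closed projective subscheme of positive dimension, and that it holds for quotients of affine schemes by virtually linearly reductive groups. Using Donkin's work \cite{Donkin}, they also settled the case of classifying stacks. All of their dualizable examples are \define{tinily-spanned}, that is, generated by \define{tiny} (compact projective) objects, and they conjectured that every dualizable category is of this kind.

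The conjecture is false in general \cite[Example 3.1.24]{Ste23}. Stefanich and Kanda \cite{Ste23,Kan24} replaced it with a theorem: the dualizable categories are the Grothendieck categories with exact products that satisfy Grothendieck's axiom AB6. This leaves the geometric question open. Which stacks have dualizable $\QCoh(X)$? The strongest answer that we know of is due to Kanda \cite{Kan19}: a noetherian scheme with an ample family of line bundles has exact products only if it is affine.

Serre's criterion suggests that the answer for stacks should be exactness of the global sections functor $\Gamma$. This is wrong in both directions. Modular representations of a finite group form a dualizable category on which $\Gamma$ is not exact, and Example~\ref{eg.nonseparated} is a non-dualizable category on which it is. The correct condition is a uniform version of geometric reductivity.

\begin{definition}\label{defn.exponent}
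Let $X$ be a quasi-compact and quasi-separated (\define{qcqs}) algebraic stack. It is \define{cohomologically affine} if $\Gamma$ is exact on $\QCoh(X)$. It is \define{adequately affine} \cite{Alper} if for every surjection $\cA\to\cB$ of commutative quasi-coherent $\cO_X$-algebras and every $b\in\Gamma(\cB)$, some positive power of $b$ lifts to $\Gamma(\cA)$. We call an integer $d\geq1$ an \define{exponent} for $X$ if $b^d$ lifts for all $\cA\to\cB$ and all $b$.
\end{definition}

Thus $X$ is adequately affine exactly when $X\to\Spec\Gamma(\cO_X)$ is an adequate moduli space. Following \cite{AHR}, a stack is \define{fundamental} if it has the form $[\Spec B/\GL_n]$, and \define{linearly fundamental} if it is also cohomologically affine. For $A=\Gamma(\cO_X)$ and an $A$-algebra $A'$, put $X_{A'}=X\times_{\Spec A}\Spec A'$. Our main result is:

\begin{theorem}\label{thm.main}
Let $X$ be a qcqs algebraic stack with affine stabilizers, and let $A=\Gamma(\cO_X)$. The following conditions are equivalent:
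\begin{enumerate}
\item $\QCoh(X)$ is dualizable.
\item Products are exact in $\QCoh(X)$.
\item $X$ has affine diagonal and has an exponent.
\item For some faithfully flat \'etale $A$-algebra $A'$, there is a finite locally free surjection $W\to X_{A'}$ with $W$ linearly fundamental.
\item For some faithfully flat \'etale $A$-algebra $A'$, the category $\QCoh(X_{A'})$ is tinily-spanned.
\end{enumerate}
\end{theorem}

There is no base field here, and no noetherian, separation or resolution hypothesis. The implication (1)$\Rightarrow$(5) is the \'etale-local form of the conjecture of \cite{BCJF}, and the localization cannot be omitted (Example~\ref{eg.gerbe}). Some hypothesis on the stabilizers is needed: for an elliptic curve $E$, the stack $BE$ has non-affine diagonal although $\QCoh(BE)$ is the category of vector spaces.

The existence of an exponent can usually be read off from the stabilizers. Call an affine algebraic group $G$ over a field $k$ \define{virtually linearly reductive} if $(G_{\bar k})^0_{\red}$ is linearly reductive. This means that $(G_{\bar k})^0_\red$ is reductive in characteristic zero, and a torus in positive characteristic. (See Remark~\ref{remark.normal} for a comparison with the definition in \cite{BCJF}.)

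\begin{theorem}\label{thm.field}
Let $X$ be a qcqs algebraic stack with affine stabilizers. Assume that $X$ is defined over a field, or that all of its closed points have positive characteristic. Then $\QCoh(X)$ is dualizable if and only if $X$ has affine diagonal, $X$ is adequately affine, and the stabilizers of the closed points of $X$ are virtually linearly reductive.
\end{theorem}

Some special cases are worth recording:

\begin{corollary}\label{cor.special}
\mbox{}
\begin{enumerate}
\item For a qcqs stack $X$ over $\bQ$ with affine stabilizers, $\QCoh(X)$ is dualizable if and only if $X$ has affine diagonal and an affine good moduli space.
\item For a qcqs algebraic space $Y$, $\QCoh(Y)$ is dualizable if and only if $Y$ is an affine scheme.
\item Let a reductive group $G$ act on a qcqs algebraic space $Y$ over a field. Then $\QCoh([Y/G])$ is dualizable if and only if $Y$ is affine and the closed points of $[Y/G]$ have virtually linearly reductive stabilizers.
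\end{enumerate}
\end{corollary}

\begin{proof}
Over $\bQ$, having an exponent is the same as being cohomologically affine (Lemma~\ref{lemma.exponent}), which gives (1). An adequately affine algebraic space is affine \cite[Theorem 4.3.1]{Alper}, which gives (2). In (3), the morphism $Y\to[Y/G]$ is affine, so if $[Y/G]$ is adequately affine then $Y$ is affine. Conversely, if $Y$ is affine then $[Y/G]$ has affine diagonal and is adequately affine by Haboush's theorem \cite[\S9]{Alper}. Now apply Theorem~\ref{thm.field}.
\end{proof}

Our last result removes quasi-compactness in the locally noetherian case:

\begin{theorem}\label{thm.nonqc}
Let $X$ be a locally noetherian, quasi-separated algebraic stack with affine stabilizers. Then $\QCoh(X)$ is dualizable if and only if every irreducible component of $X$, with its reduced structure, is quasi-compact and satisfies the conditions of Theorem~\ref{thm.main}.
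\end{theorem}

These results should be compared with their \emph{derived} counterparts. For a noetherian stack with affine stabilizers and separated diagonal, Stefanich \cite{Ste25} proved that the derived category is dualizable if and only if no geometric stabilizer of positive characteristic contains $\bG_a$. The same condition governs compact generation in positive characteristic \cite{HNR}, \cite[Theorem 1.12]{AHHR}. It is a condition on points alone, whereas dualizability of the abelian category also forces a moduli space to exist.

Section~\ref{section.recollections} reviews exact products and effacements. The implication (2)$\Rightarrow$(3) of Theorem~\ref{thm.main} occupies Sections~\ref{section.diagonal} and~\ref{section.exponents}. Its starting point is that exact products supply a surjection $p:N\to\cO_X$ and an endomorphism $u$ of $N$ that kills $\mathrm{Ext}^1$ and satisfies $pu=p$. Characteristic polynomials of such endomorphisms produce global functions, much as norms produce invariants of a finite group. Theorems~\ref{thm.main} and~\ref{thm.field} are proved in Section~\ref{section.dualizability}, where the local structure theorem of \cite{AHHR} is the essential outside input. Theorem~\ref{thm.nonqc} is proved in Section~\ref{section.nonqc}.

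\section{Recollections on exact products}\label{section.recollections}

A Grothendieck category satisfies \define{AB6} if, whenever $\{L_{j,i}\}_{i\in I_j}$ is a directed family of subobjects of a fixed object for each $j$ in a set $J$, we have
\[ \bigcap_{j\in J}\ \sum_{i\in I_j}L_{j,i}=\sum_{\varphi\in\prod_j I_j}\ \bigcap_{j\in J}L_{j,\varphi(j)}. \]
The following theorem builds on work of Roos \cite{Roos65}. It shows in particular that dualizability does not depend on $\bK$, so we may always take $\bK=\bZ$.

\begin{theorem}[{\cite[Corollary 3.1.19]{Ste23}, \cite[Corollary 3.7]{Kan24}}]\label{thm.roos}
A locally presentable $\bK$-linear category is dualizable if and only if it is a Grothendieck category that has exact products and satisfies AB6. \qed
\end{theorem}

\begin{definition}
A morphism $p:N\to M$ in an abelian category is \define{effacing} if it factors through every epimorphism with target $M$. An \define{effacement} of $M$ is an effacing epimorphism onto $M$.
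\end{definition}

Any composite of an effacing morphism with other morphisms, on either side, is effacing, because epimorphisms are stable under pullback. By adjunction, a functor with an exact right adjoint preserves effacing morphisms. The relation between effacements and exact products goes back to Grothendieck \cite[\S1.10]{Tohoku}; see also \cite[Corollary 1.4]{Roos06}. We need it in the following form.

\begin{lemma}\label{lemma.effacement}
Let $\cC$ be a Grothendieck category with a generating set $\cS$ of compact objects. The following conditions are equivalent:
\begin{enumerate}
\item $\cC$ is dualizable.
\item Products are exact in $\cC$.
\item Every compact $M$ has an effacement $p:N\to M$ with $N$ compact, and there is an effacing $u:N\to N$ with $pu=p$.
\item Every object of $\cS$ has an effacement.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf (1) $\Leftrightarrow$ (2)} The left side of the equation defining AB6 is a sum of finitely generated subobjects. Each of these lies in some $L_{j,\varphi(j)}$ for every $j$. So $\cC$ satisfies AB6, and Theorem~\ref{thm.roos} applies.

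{\bf (2) $\Rightarrow$ (3)} Let $E\to M$ be an epimorphism. Writing $E$ as a filtered colimit of compact objects, we find a compact $N$ and a map $N\to E$ such that $N\to M$ is still an epimorphism. Up to isomorphism there is only a set of epimorphisms $N_\alpha\to M$ with compact source. Their fiber product $P\to M$ is the pullback of $\prod N_\alpha\to\prod M$ along the diagonal, so it is an epimorphism by (2). It factors through every epimorphism onto $M$. Applying the first observation to $P\to M$ gives $p$.

Now choose an effacement $p':N'\to N$. Since $p$ is effacing and $pp'$ is an epimorphism, $p=pp's$ for some $s:N\to N'$. Take $u=p's$.

{\bf (3) $\Rightarrow$ (4)} This is immediate.

{\bf (4) $\Rightarrow$ (2)} Let $E_\alpha\to F_\alpha$ be epimorphisms, let $M\in\cS$, and let $\varphi:M\to\prod F_\alpha$. If $p$ is an effacement of $M$, then every component of $\varphi p$ lifts to $E_\alpha$. So the image of $\varphi$ lies in the image of $\prod E_\alpha$, and such images generate $\prod F_\alpha$.
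\end{proof}

Our conventions on algebraic stacks are those of \cite{Stacks}. All sheaves are quasi-coherent. A \define{chart} of $X$ is a smooth morphism from an affine scheme to $X$. We say that $X$ \define{has exact products} if $\QCoh(X)$ does.

Let $X$ be qcqs. Then $\QCoh(X)$ is generated by its compact objects, which are the finitely presented sheaves \cite[Corollary B]{Ryd23}. So Lemma~\ref{lemma.effacement} applies. Every nonempty closed subset of $X$ contains a closed point $x$. The reduced closed substack supported at $x$ is the residual gerbe $\cG_x$, a gerbe over a field $\kappa(x)$ \cite[Theorem B.2]{Ryd11}. It has affine diagonal if the stabilizer of $x$ is affine. Pushforward along a qcqs morphism commutes with flat base change and with filtered colimits.

\begin{remark}\label{remark.affine}
Let $h:Y\to X$ be affine. Then $h_*$ is exact and faithful and preserves products. Consequently, if $X$ has exact products then so does $Y$, and $h^*$ always preserves effacing morphisms.
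\end{remark}

\section{Affineness of the diagonal}\label{section.diagonal}

In this section we prove that a qcqs stack with affine stabilizers and exact products has affine diagonal. The main task is to find enough flat sheaves.

\begin{definition}
A morphism of finitely presented sheaves is \define{nuclear} if its pullback to every chart factors through a free module of finite rank.
\end{definition}

The nuclear endomorphisms of $N$ are the global sections of the image $\mathfrak n$ of $N^\vee\otimes N\to\mathcal End(N)$. This image is a quasi-coherent two-sided ideal whose formation commutes with flat base change.

\begin{remark}\label{remark.nuclear}
If $X$ has affine diagonal, then every chart is an affine morphism. By Remark~\ref{remark.affine}, every effacing morphism of finitely presented sheaves is then nuclear.
\end{remark}

Without the hypothesis on the diagonal we can still run this argument at closed points. The outcome is that an effacing endomorphism is nuclear ``near the eigenvalue $1$.''

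\begin{lemma}\label{lemma.local}
Let $X$ be qcqs with affine stabilizers, and let $u$ be an effacing endomorphism of a finitely presented sheaf $N$. Let $\cJ$ be the kernel of the homomorphism $\cO_X[t]\to\mathcal End(N)/\mathfrak n$ sending $t$ to $u$. Then $\cJ+(t-1)=\cO_X[t]$.
\end{lemma}

\begin{proof}
Let $\cJ(1)\subseteq\cO_X$ be the image of $\cJ$ under $t\mapsto1$. It suffices to show that no closed point $x$ lies in the zero locus of $\cJ(1)$. Choose a surjective chart $f:U=\Spec R\to X$, and let $U_x=U\times_X\cG_x$, a closed subscheme of $U$.

We first claim that if $0\to T\to E\to E''\to0$ is an exact sequence of $R$-modules and $T$ is a module on $U_x$, then $f_*E\to f_*E''$ is an epimorphism. Let $V\to X$ be any chart. The sequence stays exact on the algebraic space $U\times_XV$. There $T$ becomes a sheaf on the closed subspace $U_x\times_{\cG_x}V_x$, which is affine because $\cG_x$ has affine diagonal. Hence its $H^1$ vanishes, and the claim follows.

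Let $\fp\subset R$ be a prime over $x$, and let $(S,\fm)$ be the local ring at $\fp$. Write $N_\fp=(f^*N)_\fp=S^b/L$ with $L$ finitely generated. The claim applies to
\[ 0\to L/\fm L\to S^b/\fm L\to N_\fp\to0. \]
Since $u$ is effacing, the composite $N\xrightarrow{u}N\to f_*N_\fp$ lifts to $f_*(S^b/\fm L)$. By adjunction, $u:N_\fp\to N_\fp$ lifts to a map $N_\fp\to S^b/\fm L$. Therefore $u$ is induced by an endomorphism $\tilde u$ of $S^b$ with $\tilde u(L)\subseteq\fm L$.

By the determinant trick \cite[Proposition 2.4]{AM}, there is a polynomial $h=t^c+a_1t^{c-1}+\dots+a_c$ with $a_j\in\fm$ and $h(\tilde u)L=0$. Then $h(\tilde u)$ descends to a map $N_\fp\to S^b$, through which $h(u)$ factors. So $h\in(f^*\cJ)_\fp$, and $h(1)$ is a unit.
\end{proof}

To use this we need to separate closed substacks by global functions. For the rest of the section, call a qcqs stack \define{normal} if some (equivalently, every) surjective chart is the spectrum of a finite product of integrally closed domains.

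\begin{lemma}\label{lemma.separation}
Let $Y$ be a normal qcqs stack with exact products, and let $I_0,I_1\subseteq\cO_Y$ be ideals with $I_0+I_1=\cO_Y$. Then there is a $g\in\Gamma(I_0)$ with $g\equiv1\pmod{I_1}$.
\end{lemma}

\begin{proof}
Let $p:N\to\cO_Y$ be an effacement with $N$ finitely presented. The map $I_0N\to\cO_Y/I_1$ induced by $p$ is an epimorphism. So the map $N\to\cO_Y/I_1$ induced by $p$ lifts through it, and we obtain an endomorphism $v$ of $N$ with
\[ v(N)\subseteq I_0N,\qquad pv\equiv p\pmod{I_1}. \]

Consider a chart $\Spec R$, where $R$ is an integrally closed domain with fraction field $F$. Let $\chi(t)=t^r+c_1t^{r-1}+\dots+c_r$ be the characteristic polynomial of $v$ on $N\otimes_RF$. By the determinant trick, $v$ satisfies a monic equation whose lower coefficients lie in $I_0$. So its eigenvalues are integral over the ideal $I_0$, and so are the $c_i$. As $R$ is integrally closed, $c_i\in\sqrt{I_0}\subseteq R$ \cite[Lemma 5.14]{AM}.

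By the Cayley--Hamilton theorem, $\chi(v)N$ is torsion, and so $p\,\chi(v)=0$. Since $pv^k\equiv p\pmod{I_1}$ for all $k$, and $p$ is surjective, we get $\chi(1)\in I_1$.

Smooth morphisms take generic points to generic points. Hence the functions $\chi(1)$ on the various charts descend to a global function on $Y$. Then $1-\chi(1)$ is congruent to $1$ modulo $I_1$ and is locally nilpotent modulo $I_0$. By quasi-compactness, a sufficiently high power of it will serve as $g$.
\end{proof}

The next result is an analogue for stacks of the theorem of Sl\'avik and \v{S}\v{t}ov\'{\i}\v{c}ek that a qcqs scheme with a flat generator has affine diagonal \cite{SS}. We use the theorem of Totaro and Gross \cite{Totaro,Gross}: a qcqs stack with affine stabilizers whose category of sheaves is generated by vector bundles has affine diagonal.

\begin{proposition}\label{pr.flat}
Let $X$ be qcqs with affine stabilizers. Suppose that for every finitely presented $M$ there are an epimorphism $p:N\to M$ with $N$ finitely presented and a nuclear $w:N\to N$ with $pw=p$. Then $X$ has affine diagonal.
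\end{proposition}

\begin{proof}
Let $f:U\to X$ be a surjective chart. It suffices to show that $f$ is affine.

\textbf{Step 1: Every sheaf is a quotient of a flat sheaf, and $f_*$ is exact.}

The colimit of $N\xrightarrow{w}N\xrightarrow{w}\cdots$ is a filtered colimit of free modules on each chart, so it is flat. It surjects onto $M$. Taking direct sums gives the first assertion.

Let $F\to F''$ be an epimorphism on $U$, and let $M\to f_*F''$ be a map with $M$ finitely presented. Since $p=pw$ is nuclear, $f^*N\to f^*M\to F''$ lifts to $F$. So $N\to M\to f_*F''$ lifts to $f_*F$. The images of such maps generate $f_*F''$, and hence $f_*F\to f_*F''$ is an epimorphism.

\textbf{Step 2: The morphism $f$ is affine.}

Factor $f$ as $U\xrightarrow{i}U'\xrightarrow{q}X$, where $U'=\Spec_X(f_*\cO_U)$. Then $i_*\cO_U=\cO_{U'}$. The functor $i_*$ commutes with direct sums, and it is exact because $f_*$ is exact and $q$ is affine.

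If $P$ is flat on $X$, then $f_*\cO_U\otimes P\to f_*f^*P$ is an isomorphism. Indeed, this can be checked on charts, where $P$ is a filtered colimit of free modules. Equivalently, the unit $G\to i_*i^*G$ is an isomorphism for $G=q^*P$. Every sheaf $G$ on $U'$ is a quotient of $q^*q_*G$, so by Step 1 it is the cokernel of a map between sheaves of the form $q^*P$. By right exactness, $G\cong i_*i^*G$ for all $G$.

Now $i^*G$ is a quotient of a free $\cO_U$-module, so $G$ is a quotient of a free $\cO_{U'}$-module. The stack $U'$ is qcqs with affine stabilizers, so it has affine diagonal by the theorem of Totaro and Gross. As $U$ is affine, $i$ is then an affine morphism. Since $i_*\cO_U=\cO_{U'}$, it is an isomorphism.
\end{proof}

\begin{lemma}\label{lemma.chevalley}
Let $Z'\to Z$ be an integral surjective morphism of qcqs stacks. If $Z'$ has affine diagonal, then so does $Z$.
\end{lemma}

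\begin{proof}
Let $U\to Z$ be a surjective chart and $U'=U\times_ZZ'$. Then $U'\times_{Z'}U'\to U\times_ZU$ is integral and surjective, with affine source. By Chevalley's theorem, in the form \cite[Theorem 8.1]{Ryd15}, the algebraic space $U\times_ZU$ is affine.
\end{proof}

\begin{theorem}\label{thm.diagonal}
A qcqs stack with affine stabilizers and exact products has affine diagonal.
\end{theorem}

\begin{proof}
Call the stack $X$, and suppose first that it is normal. Given a finitely presented $M$, choose $p:N\to M$ and $u$ as in Lemma~\ref{lemma.effacement}(3), and let $\cJ$ be as in Lemma~\ref{lemma.local}. The stack $X\times\bA^1$ is normal, and it has exact products by Remark~\ref{remark.affine}. Apply Lemma~\ref{lemma.separation} to its ideals $\cJ$ and $(t-1)$. We obtain a polynomial $g\in\Gamma(\cO_X)[t]$ such that $g(u)$ is nuclear and $g(1)=1$. Then $p\,g(u)=g(1)p=p$, so Proposition~\ref{pr.flat} applies.

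In general, suppose that the diagonal of $X$ is not affine. Fix a surjective chart $U\to X$. A closed substack $Z$ has affine diagonal if and only if $(U\times_XU)\times_XZ$ is affine. If a cofiltered limit of qcqs algebraic spaces along affine maps is affine, then so is some term \cite[Theorem C]{Ryd15}. By Zorn's lemma, there is therefore a minimal closed substack $Z$ whose diagonal is not affine. It is reduced and irreducible, by Lemma~\ref{lemma.chevalley} applied to $Z_\red\to Z$ and to $Z_1\sqcup Z_2\to Z$ for any decomposition $Z=Z_1\cup Z_2$.

Each chart of $Z$ is reduced and has finitely many irreducible components: its generic points lie in the fiber over the generic point of $Z$, which is a noetherian space. Normalization commutes with smooth base change \cite[Tag 03GV]{Stacks}. So the normalizations of the charts descend to an integral surjection $Z^\nu\to Z$ with $Z^\nu$ normal. Being affine over $X$, the stack $Z^\nu$ has affine stabilizers and exact products. By the first paragraph it has affine diagonal, which contradicts Lemma~\ref{lemma.chevalley}.
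\end{proof}

\section{Exponents}\label{section.exponents}

We next construct an exponent and work out what it implies about stabilizers. All stacks in this section are qcqs.

\begin{lemma}\label{lemma.exponent}
\mbox{}
\begin{enumerate}
\item Being cohomologically affine, being adequately affine, and having exponent $d$ each pass from $X$ to any stack affine over $X$.
\item Let $d$ be an exponent for $X$. If $F\to F''$ is an epimorphism of sheaves and $s\in\Gamma(F'')$, then $ds$ lifts to $\Gamma(F)$. In particular, $X[1/d]$ is cohomologically affine.
\item An adequately affine stack over $\bQ$ is cohomologically affine, and so has exponent $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because affine pushforward is exact. For (2) and (3), consider the surjection of square-zero extensions $\cO_X\oplus F\to\cO_X\oplus F''$, and note that $(1+s)^d=1+ds$.
\end{proof}

\begin{proposition}\label{pr.exponent}
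If $X$ has affine diagonal and exact products, then $X$ has an exponent.
\end{proposition}

\begin{proof}
Choose an effacement $p:N\to\cO_X$ and an effacing $u$ with $pu=p$, as in Lemma~\ref{lemma.effacement}(3). By Remark~\ref{remark.nuclear}, $u$ is nuclear.

\textbf{Step 1: A determinant.}

Let $\cA$ be an $\cO_X$-algebra and $v$ an $\cA$-linear endomorphism of $N\otimes\cA$. On a chart $\Spec R$, write $u=\beta\alpha$ with $\alpha:N\to R^n$ and $\beta:R^n\to N$. Extending scalars to $\cA$, put
\[ D_v(t)=\det(1-t\,\alpha vu\beta). \]
If $u=\beta'\alpha'$ is a second factorization, then Sylvester's identity $\det(1-tPQ)=\det(1-tQP)$ gives
\[ D_v(t)=\det\bigl(1-t(\alpha v\beta')(\alpha'\beta)\bigr)=\det\bigl(1-t(\alpha'\beta)(\alpha v\beta')\bigr)=\det(1-t\,\alpha'uv\beta'). \]
The last expression does not involve $\alpha$ or $\beta$. So $D_v$ is independent of the factorization, and it descends to an element of $\Gamma(\cA)[t]$. Its formation is compatible with homomorphisms $\cA\to\cB$.

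\textbf{Step 2: The polynomial $D_u$ vanishes at $1$.}

Take $\cA=\cO_X$ and $v=u$, and write $D_u(t)=1+c_1t+\dots+c_nt^n$ with $c_i\in\Gamma(\cO_X)$. On a chart, the row vector $p\beta$ is unimodular, since $p\beta\alpha=p$ is surjective. It satisfies $(p\beta)(\alpha u^2\beta)=pu^3\beta=p\beta$. Hence $\det(1-\alpha u^2\beta)=0$, that is,
\[ c_1+\dots+c_n=-1. \]

\textbf{Step 3: The integer $d=n!$ is an exponent.}

Let $\cA\to\cB$ be a surjection of algebras, and let $b\in\Gamma(\cB)$. The map $u\otimes b:N\to N\otimes\cB$ is effacing, so it lifts to $N\otimes\cA$. Extending $\cA$-linearly, we get an endomorphism $v$ of $N\otimes\cA$ that reduces to $bu$. The image of $D_v(t)$ in $\Gamma(\cB)[t]$ is $D_{bu}(t)=D_u(bt)$. Thus $c_ib^i$ lifts to $\Gamma(\cA)$ for each $i$.

The $c_i$ do not depend on $b$. Replacing $b$ by $b^{d/i}$, we see that $c_ib^d$ lifts for $1\leq i\leq n$. Therefore $b^d=-\sum_ic_ib^d$ lifts.
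\end{proof}

For linear algebraic groups, degree bounds of this kind were studied by Elmer and Kohls \cite{EK}. We need only the following elementary obstruction.

\begin{proposition}\label{pr.stabilizers}
If $X$ has affine stabilizers and an exponent $d$, then the stabilizers of its closed points are virtually linearly reductive.
\end{proposition}

\begin{proof}
Let $x$ be a closed point, let $k$ be an algebraic closure of $\kappa(x)$, and let $G$ be the stabilizer over $k$. Then $BG\cong\cG_x\times_{\kappa(x)}\Spec k$ is affine over $X$, so it has exponent $d$. In characteristic zero, $G$ is linearly reductive by Lemma~\ref{lemma.exponent}.

In characteristic $\ell>0$, suppose that $G^0_\red$ is not a torus. Then $G$ contains $\bG_a$ \cite[Lemma 4.1]{HNR}, and hence contains the Frobenius kernel $\alpha_q=\Spec k[s]/(s^q)$ for some power $q>d$ of $\ell$. Since $G/\alpha_q$ is affine, so is the morphism $B\alpha_q\to BG$. Thus $B\alpha_q$ has exponent $d$.

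Let $\alpha_q$ act on $k[y,z]$ by $y\mapsto y$ and $z\mapsto z+sy$. The class of $z$ in $k[y,z]/(y)$ is invariant, so there is an invariant form $F=z^d+a_1z^{d-1}y+\dots+a_dy^d$. But the coefficient of $s^d$ in $F(y,z+sy)$ is $y^d$, and $d<q$. So $F$ is not invariant, a contradiction.
\end{proof}

\section{Dualizability}\label{section.dualizability}

We now prove Theorems~\ref{thm.main} and~\ref{thm.field}. What remains is chiefly to construct the finite cover in condition (4). The following facts are contained in the theory of \cite{Alper}, but are quick to prove directly.

\begin{lemma}\label{lemma.adequate}
Let $X$ be adequately affine, and let $A=\Gamma(\cO_X)$.
\begin{enumerate}
\item For disjoint closed substacks $Z_0,Z_1\subseteq X$, some element of $A$ restricts to $0$ on $Z_0$ and to $1$ on $Z_1$.
\item If $Y\to X$ is integral, then $\Gamma(\cO_Y)$ is integral over $A$.
\item If $a_1,\dots,a_r\in A$ have no common zero on $X$, then they generate the unit ideal of $A$.
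\end{enumerate}
\end{lemma}

\begin{proof}
For (1), lift a power of the idempotent $(0,1)$ along $\cO_X\to\cO_{Z_0}\times\cO_{Z_1}$. For (3), lift a power of $t$ along the surjection $\cO_X[t_1,\dots,t_r]\to\cO_X[t]$ given by $t_i\mapsto a_it$.

For (2), let $h\in\Gamma(\cO_Y)$. Over a surjective chart it satisfies a monic equation of some degree $m\geq 1$. Let $\cA\subseteq\cO_X[s,t]$ be the graded subalgebra spanned by $\cO_X$ and the forms $F$ of positive degree with $F(1,h)=0$. Let $\cB\subseteq\cO_X[t]$ be its image under $s\mapsto0$. Then $t^m\in\Gamma(\cB)$, so some $t^{mk}$ lifts to $\Gamma(\cA)$. The homogeneous component $F$ of degree $mk$ of a lift gives a monic polynomial $F(1,t)\in A[t]$ that kills $h$.
\end{proof}

We will use the local structure theorem of Alper, Halpern-Leistner, Hall and Rydh in the following form.

\begin{theorem}[{\cite[Theorems 1.4--1.6]{AHHR}}]\label{thm.ahhr}
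Let $x$ be a closed point of a qcqs stack $X$ with affine diagonal. Let $W_0\to\cG_x$ be representable and syntomic, with $W_0$ linearly fundamental. Then there is an affine syntomic morphism $W\to X$, with $W$ fundamental, whose restriction to $\cG_x$ is $W_0\to\cG_x$. If $x$ has positive characteristic, then $W$ can be taken linearly fundamental.
\end{theorem}

\begin{proof}
The first of the cited theorems gives a syntomic $W_1\to X$ extending $W_0\to\cG_x$, with $W_1$ fundamental. In positive characteristic, the third lets us replace $W_1$ by a linearly fundamental \'etale neighborhood of $W_0$. The second gives a fundamental \'etale neighborhood $W\to W_1$ of $W_0$ that is affine over $X$. Since $W_1$ and $X$ have affine diagonal, $W\to W_1$ is then affine. So $W$ is linearly fundamental whenever $W_1$ is.
\end{proof}

Quasi-finite flat covers obtained from tori in the stabilizers also underlie the derived results in \cite{AHHR,Ste25}. Here the moduli space lets us make them finite.

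\begin{proposition}\label{pr.cover}
Let $X$ be an adequately affine stack with affine diagonal, and let $A=\Gamma(\cO_X)$. Suppose that the closed points of $X$ have virtually linearly reductive stabilizers. Suppose also that every closed point of characteristic zero lies in $X_{A[1/a]}$ for some $a\in A$ such that $X_{A[1/a]}$ is cohomologically affine. Then $X$ satisfies condition (4) of Theorem~\ref{thm.main}.
\end{proposition}

\begin{proof}
Fix a closed point $x$, with image $\fp\in\Spec A$. We first find the required cover over an \'etale neighborhood of $\fp$. If $x$ has characteristic zero, we may replace $A$ by $A[1/a]$ and assume that $X$ is cohomologically affine.

\textbf{Step 1: A quasi-finite flat neighborhood of $x$.}

Choose a finite extension $k$ of $\kappa(x)$ over which $\cG_x$ has a point, and let $G$ be its stabilizer. In characteristic zero, let $H=G$. In positive characteristic, enlarge $k$ so that $(G_{\bar k})^0_\red$ descends to a split torus $H\subseteq G$. In both cases $W_0=BH$ is linearly fundamental.

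The morphism $W_0\to BG\to\cG_x$ is finite and syntomic. Indeed, finite field extensions are syntomic, and the finite scheme $G/H$ is a local complete intersection because $G$ is one and $G\to G/H$ is smooth.

Theorem~\ref{thm.ahhr} gives an affine syntomic morphism $f:W\to X$ extending it. The stack $W$ is linearly fundamental; in characteristic zero this is because it is affine over $X$. The relative dimension of a syntomic morphism is locally constant. Replacing $W$ by an open and closed substack, we may thus assume that $f$ is quasi-finite.

\textbf{Step 2: Making it finite.}

Let $\overline W\to X$ be the spectrum of the integral closure of $\cO_X$ in $f_*\cO_W$. By Zariski's main theorem, $W\to\overline W$ is an open immersion \cite[Tags 03GV and 02LR]{Stacks}. Since $W_0\to X$ is finite, the image of $W_0$ in $\overline W$ is closed. The stack $\overline W$ is adequately affine, so by Lemma~\ref{lemma.adequate} there is a function $h$ on $\overline W$ that equals $1$ at the points of $W_0$ and vanishes at the points of $\overline W\setminus W$. By the same lemma, $P(h)=0$ for some monic $P\in A[t]$.

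Over $\kappa(\fp)$, write $P=t^mQ$ with $Q(0)\neq0$. There are an \'etale $A$-algebra $A'$ and a prime $\fp'$ over $\fp$ such that this lifts to a factorization $P=P_1P_2$ in $A'[t]$, with $P_1$ and $P_2$ generating the unit ideal \cite[Tag 00UH]{Stacks}. After localizing $A'$, we may assume that $P_2(0)$ is a unit.

Now $\overline W\times_A A'$ is the disjoint union of the closed substacks $P_1(h)=0$ and $P_2(h)=0$. Let $W'$ be the second. The function $h$ is invertible on $W'$, so $W'$ is an open and closed substack of $W\times_AA'$. It is therefore linearly fundamental, and it is flat and of finite presentation over $X_{A'}$. It is also integral over $X_{A'}$, hence finite locally free.

At a point of $W_0\times_AA'$ over $\fp'$ we have $P_1(h)=h^m=1$, so that point lies in $W'$. The image of $W'$ in $X_{A'}$ is open and closed, so it is the locus where an idempotent $e\in\Gamma(\cO_{X_{A'}})=A'$ equals $1$. We have just seen that $e\notin\fp'$. After inverting $e$, the morphism $W'\to X_{A'}$ is surjective.

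\textbf{Step 3: Finitely many neighborhoods suffice.}

As $x$ varies, the images of the stacks $X_{A'}$ are open and contain all closed points of $X$. So finitely many of them, say the $X_{A_i'}$, cover $X$. The complement in $\Spec A$ of the union of the images of the $\Spec A'_i$ is the zero set of finitely many elements. It is empty by Lemma~\ref{lemma.adequate}(3). Thus $\prod_iA'_i$ is faithfully flat over $A$. The disjoint union of the corresponding $W'_i$ is linearly fundamental, since the morphisms $B\GL_m\to B\GL_n$ for $m\leq n$ are affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
{\bf (1) $\Leftrightarrow$ (2)} This is Lemma~\ref{lemma.effacement}.

{\bf (2) $\Rightarrow$ (3)} Combine Theorem~\ref{thm.diagonal} and Proposition~\ref{pr.exponent}.

{\bf (3) $\Rightarrow$ (4)} Let $d$ be an exponent. The open substack $X[1/d]$ is cohomologically affine and contains every point of characteristic zero. By Proposition~\ref{pr.stabilizers}, all hypotheses of Proposition~\ref{pr.cover} are satisfied.

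{\bf (4) $\Rightarrow$ (5)} Let $g:W\to X_{A'}$ be the cover. Vector bundles generate $\QCoh(W)$ because $W$ is fundamental, and they are tiny because $W$ is cohomologically affine. The functor $g_*$ has a right adjoint $g^!$, with $g_*g^!F=(g_*\cO_W)^\vee\otimes F$. As $g$ is finite locally free and surjective, $g^!$ is cocontinuous and faithful. From $\hom(g_*V,-)\cong\hom(V,g^!-)$ we see that the sheaves $g_*V$, for $V$ a vector bundle on $W$, are tiny and generate.

{\bf (5) $\Rightarrow$ (2)} Let $g:X_{A'}\to X$ be the projection, and let $M$ be finitely presented on $X$. Choose an epimorphism $P\to g^*M$ with $P$ projective. Since $g$ is affine, the projection $M\times_{g_*g^*M}g_*P\to M$ is an epimorphism. Choose a finitely presented $N$ mapping to this fiber product such that the composite $p:N\to M$ is an epimorphism. Then $g^*p$ factors through $P$, so it is effacing.

For any sheaf $E$ on $X$ we have
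\[ \hom(g^*N,g^*E)=\hom(N,E\otimes_AA')=\hom(N,E)\otimes_AA', \]
because $N$ is compact and $A'$ is a filtered colimit of finite free $A$-modules. Given an epimorphism $E\to M$, the class of $p$ in the cokernel of $\hom(N,E)\to\hom(N,M)$ therefore vanishes after tensoring with $A'$. By faithful flatness it vanishes. So $p$ is an effacement, and Lemma~\ref{lemma.effacement} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.field}]
The conditions are necessary by Theorem~\ref{thm.main} and Proposition~\ref{pr.stabilizers}. Conversely, assume that they hold. Either $X$ has no closed points of characteristic zero, or it is defined over $\bQ$ and is cohomologically affine by Lemma~\ref{lemma.exponent}. In both cases Proposition~\ref{pr.cover} applies.
\end{proof}

The following two standard stacks show that Theorem~\ref{thm.main} cannot be simplified in the obvious ways.

\begin{example}\label{eg.nonseparated}
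Let $k$ be a field of characteristic not $2$. Let $G\to\Spec k[t]$ be the line with doubled origin, regarded as an \'etale quotient of the constant group scheme $\bZ/2$. A sheaf on $BG$ is a $k[t]$-module with an involution that becomes trivial after inverting $t$. Taking invariants is exact, so $BG$ has exponent $1$. Its stabilizers are finite and linearly reductive. But its diagonal is not separated, so $\QCoh(BG)$ is not dualizable.
\end{example}

\begin{example}\label{eg.gerbe}
Let $X$ be a $\bG_m$-gerbe over an integral affine scheme $S$. It is \'etale-locally $B\bG_m$, so $\QCoh(X)$ is dualizable; compare the treatment of twisted sheaves in \cite{Ste23}. By Remark~\ref{remark.nuclear}, tiny objects are vector bundles. If $\QCoh(X)$ is tinily-spanned, then there is a nonzero vector bundle of weight one, and its rank kills the class of $X$ in $H^2(S,\bG_m)$. Non-torsion classes exist on normal affine surfaces \cite[Remarque 1.11.b]{Brauer}. So one cannot take $A'=A$ in condition (5).
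\end{example}

\begin{remark}\label{remark.normal}
In \cite{BCJF}, a virtually linearly reductive group is required to have a \emph{normal} linearly reductive subgroup with finite quotient. This is slightly too restrictive for non-reduced groups. In characteristic $\ell$, the group $G=\alpha_\ell\rtimes\bG_m$ has no such subgroup, because the normal closure of $\bG_m$ is all of $G$. Nevertheless $B\bG_m\to BG$ is finite locally free, so $\QCoh(BG)$ is dualizable.
\end{remark}

\section{Stacks that are not quasi-compact}\label{section.nonqc}

To prove Theorem~\ref{thm.nonqc}, we first show that exponents survive finite unions and nilpotent thickenings.

\begin{lemma}\label{lemma.union}
Let $X$ be qcqs, and let $I_1,I_2\subseteq\cO_X$ be ideals with $I_1I_2=0$. If the closed substack $V(I_i)$ has exponent $d_i$ for $i=1,2$, then $X$ has exponent $(d_1d_2)^2$.
\end{lemma}

\begin{proof}
A surjection of algebras $\cA\to\cA/L$ factors through $\cA/I_1L$. The kernels of the two factors are killed by $I_2$ and by $I_1$, respectively. So it suffices to prove the following: if $V(I)$ has exponent $d$, and $J\subseteq\cA$ is an ideal with $IJ=0$, then $b^{d^2}$ lifts to $\Gamma(\cA)$ for every $b\in\Gamma(\cA/J)$.

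Let $J'=J\cap I\cA$. Then $\cA/J'$ is the fiber product of $\cA/J$ and $\cA/I\cA$ over $\cA/(J+I\cA)$. The last two are algebras on $V(I)$, so $b^d$ lifts to some $c\in\Gamma(\cA/J')$. Note that $J'^2=0$.

Pulling back $\cA\to\cA/J'$ along $c:\cO_X\to\cA/J'$ gives an extension $E$ of $\cO_X$ by $J'$. It splits on charts and $IJ'=0$, so $E=E/IE\times_{\cO_X/I}\cO_X$. By Lemma~\ref{lemma.exponent}(2) on $V(I)$, the section $d$ of $\cO_X$ lifts to $E$. That is, $dc$ lifts to some $a\in\Gamma(\cA)$.

On a chart, choose a lift $\tilde c$ of $c$. Then $a-d\tilde c\in J'$, and
\[ \tilde c^{\,d}+\tilde c^{\,d-1}(a-d\tilde c) \]
is unchanged when an element of $J'$ is added to $\tilde c$. These sections therefore descend to a global lift of $c^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.nonqc}]
\textbf{Step 1: Necessity.}

Suppose that $\QCoh(X)$ is dualizable. For a closed immersion $i$, the functor $i_*$ is cocontinuous and $i^*i_*\cong\mathrm{id}$. Dualizability passes to retracts \cite[Corollary 3.4]{BCJF}, so we may assume that $X$ is reduced and irreducible. We must show that it is quasi-compact.

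If it is not, then there is a strictly descending chain $X\supsetneq T_1\supsetneq T_2\supsetneq\cdots$ of closed subsets. Choose $x_i\in T_i\setminus T_{i+1}$, and let $P_i$ be the ideal of the reduced closure of $x_i$. The chain stabilizes on each quasi-compact open substack, so these closures form a locally finite family. For each function $k:\bN\to\bN$, the ideals
\[ L_{k,n}=\bigcap_{i\geq n}P_i^{k(i)} \]
thus increase with $n$ to $\cO_X$. By Theorem~\ref{thm.roos}, AB6 holds. Hence there is a function $\varphi$ for which $J=\bigcap_kL_{k,\varphi(k)}$ is nonzero.

A nonzero ideal on $X$ is the unit ideal at the generic point, so it has nonzero stalk at every point of every chart. By Krull's intersection theorem at a point over $x_i$, we can choose $k(i)$ with $J\not\subseteq P_i^{k(i)}$. For this function $k$ and for $i=\varphi(k)$, we contradict $J\subseteq L_{k,\varphi(k)}$.

\textbf{Step 2: Cutoff functions.}

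Now assume the condition on the components. Let $U\subseteq X$ be a quasi-compact open substack. Its schematic closure $\overline U$ is supported on finitely many components, so it is noetherian. A product of powers of the ideals of these components vanishes on $\overline U$. By Lemmas~\ref{lemma.chevalley} and~\ref{lemma.union}, $\overline U$ satisfies condition (3) of Theorem~\ref{thm.main}.

Choose quasi-compact opens $V\supseteq|\overline U|$ and $V'\supseteq|\overline V|$, and let $Z=\overline{V'}$. The schematic closure $T$ of $Z\setminus\overline V$ in $Z$ does not meet $V$, so it is disjoint from $\overline U$. By Lemma~\ref{lemma.adequate}(1), there is a function $e$ on $Z$ that is $1$ on $\overline U$ and $0$ on $T$. For any sheaf $F$ on $X$, define
\[ \varepsilon_F:F\otimes\cO_Z\to F \]
to be multiplication by $e$ over $V'$, where $Z$ agrees with $X$, and to be zero over $X\setminus\overline V$. These prescriptions agree on the overlap. The map $\varepsilon_F$ is natural in $F$, and it is the identity over $U$.

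\textbf{Step 3: Sufficiency.}

Let $\cS$ consist of the coherent sheaves with quasi-compact support. They are compact, since maps out of such a sheaf can be computed on a quasi-compact open neighborhood of its support. They also generate. Indeed, each $F\otimes\cO_Z$ is a union of sheaves in $\cS$, and as $U$ varies the images of the maps $\varepsilon_F$ exhaust $F$.

Let $M\in\cS$, and choose $U$ containing its support. Then $M=M\otimes\cO_Z$ and $\varepsilon_M$ is the identity. Let $p:N\to M$ be an effacement in $\QCoh(Z)$. If $q:E\to M$ is an epimorphism on $X$, then $p$ factors through $q\otimes\cO_Z$, which equals $q\,\varepsilon_E$ by naturality. So $p$ is an effacement in $\QCoh(X)$, and Lemma~\ref{lemma.effacement} shows that $\QCoh(X)$ is dualizable.
\end{proof}

\begin{example}
Let $X$ be an infinite chain of affine lines over a field, each meeting the next in a node. By Theorem~\ref{thm.nonqc}, $\QCoh(X)$ is dualizable. A tiny object is compact, so by Step 3 above it is coherent with quasi-compact support. Its restriction to each affine closed subscheme $\overline U$ is projective, so it is locally free. As $X$ is connected and not quasi-compact, it is zero. Thus the conjecture of \cite{BCJF} fails already for a scheme locally of finite type over a field, with no nonzero tiny objects at all.
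\end{example}

\end{document}
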